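\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{Th}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Assump}{Assumption}
\newtheorem{Rem}{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf Sharp sensitivity analysis for causal effects\\ on a concentration index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The effect of an exposure on income-related health inequality can be defined through a counterfactual concentration index. Existing inference for this estimand assumes that all confounders are observed. We develop a sharp sensitivity analysis under the marginal sensitivity model. The sharp bounds solve a nonconvex problem. For a binary health variable we show that this problem has a hidden supermodular structure and can be solved in polynomial time. With three health values it is NP-hard. For any bounded health variable we construct estimators of the bounds that remain valid if either of two nuisance fits is consistent. Under second-order rate conditions they are $\sqrt n$-consistent and give valid Wald limits, and they are efficient when the worst case is unique. For binary health they can be computed in polynomial time. For four health values we exhibit a model in which a nearly parametric rate is attainable, while the best polynomial-time rate is exactly $1/\log n$ under the gap exponential time hypothesis.
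\end{abstract}

\section{Introduction}

Inequality in a health variable $Y\ge0$ with respect to income $I$ is commonly summarized by the concentration index
\begin{equation}\label{G.eq}
G=\frac{2\,\mathrm{cov}(Y,F_I(I))}{\EE(Y)},
\end{equation}
where $F_I$ is the distribution function of $I$. \citet{GLG} defined its counterfactual version $G(e)$ under exposure level $e$, and derived efficient estimators under ignorability. With $Y$ an indicator of death, they found that education reduces inequality in a Swedish cohort. They cautioned that omitted confounders could bias this finding, and left a valid sensitivity analysis as an open problem.

We solve this problem in the marginal sensitivity model of \citet{Tan}, which limits the strength of confounding without specifying its form. For means, this model is well understood. \citet{ZSB} gave valid bounds, \citet{DG} gave sharp ones, and \citet{DGK} gave efficient and doubly valid estimators. Sharp bounds are also known for quantiles and other functionals that respect stochastic order \citep{FMF,MPR}. In these cases the worst confounding can be found separately in each covariate stratum. A related literature bounds inequality indices of a single variable from incomplete data \citep{Stoye,BGK}.

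These results do not cover \eqref{G.eq}. Confounding changes health, income and the income ranks together, so the worst case in one stratum depends on the worst case in all the others. The resulting objective is neither concave nor convex. A local optimum is not enough, since it gives an interval that may exclude the true effect. We know of no earlier method that computes the sharp bounds for this index with a guarantee, or that gives inference for them.

This paper makes three contributions. First, for binary health variables such as mortality, we compute the global optimum in polynomial time (Theorem \ref{binary.thm}). Second, we show that tractability ends there. Three health values make the problem NP-hard, and with four the time needed for accuracy $\varepsilon$ is $2^{\Theta(1/\varepsilon)}$ under a standard complexity hypothesis (Theorem \ref{hard.thm}). Third, we give doubly valid $\sqrt n$-inference for the sharp bounds, allowing arbitrary covariates and machine learning fits (Theorem \ref{inference.thm}). Together, these results reveal an exponential gap between statistical and computational accuracy (Corollary \ref{gap.cor}).

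Several ingredients are borrowed. The score for a linear functional is due to \citet{DGK}, and the treatment of ratios to \citet{Dink}. Estimating a convex set through its support function follows \citet{BM} and \citet{Sem}. Projecting an estimator onto a shape constraint is in the spirit of \citet{WLC}, and the form of our expansion is familiar from stochastic programming \citep{Shap}.

Section \ref{theory.sec} presents the model, the computational results, the estimator and its asymptotic properties. Section \ref{conc.sec} concludes. The longer proofs are in the Supplementary Material.

\section{Theory and method}\label{theory.sec}

\subsection{Assumptions and identification}

We observe $n$ independent copies of $O=(Y,I,E,X)\sim\cP$, with exposure $E\in\{0,\dots,K-1\}$ and covariates $X$. The potential outcomes are $Z(e)=(Y(e),I(e))$, and $Z=(Y,I)=Z(E)$. We take health to be bounded. The index is unchanged by rescaling $Y$ and by strictly increasing transformations of $I$, so we let $Z\in\cY\times[0,1]$ with $\cY\subset[0,1]$ closed.

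For a measure $Q$, write $Q\phi=\int\phi\,dQ$ and let $\|Q\|$ be its total variation norm. With $h(z,z')=(y-y')\sgn(i-i')$, define
\[
N(Q)=\frac12\iint h\,dQ\,dQ,\qquad \mu(Q)=\int y\,dQ,\qquad G(Q)=\frac{N(Q)}{\mu(Q)}.
\]
For continuous income, $G(Q)$ equals \eqref{G.eq}. The estimand $G(e)$ is $G$ at the law of $Z(e)$, and the causal contrasts are $\theta(e)=G(e)-G(0)$.

Let $\pi_e(x)=\Pr(E=e\mid X=x)$, and let $P_{e,x}$ be the law of $Z$ given $X=x$, $E=e$. Under ignorability, $Z(e)$ has law $Q_e^0=\EE(P_{e,X})$. We fix $\Lambda>1$ and assume the following instead.

\begin{Assump}\label{msm.ass}
For each $e$, the law of $Z(e)$ given $X=x$, $E\ne e$ has a density with respect to $P_{e,x}$ with values in $[\Lambda^{-1},\Lambda]$.
\end{Assump}

\begin{Assump}\label{reg.ass}
There are known constants $c,L_0>0$ such that, for each $e$, $\pi_e(X)\ge c$, $\mu(Q_e^0)\ge c$, and income has a density at most $L_0$ under $Q_e^0$.
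\end{Assump}

By Bayes' rule, Assumption \ref{msm.ass} says that conditioning on $Z(e)$ in addition to $X$ changes the odds of $E=e$ by at most a factor $\Lambda$. Let $\cQ_e$ be the set of laws
\[
Q(dz)=\EE\big[\{\pi_e(X)+(1-\pi_e(X))w(X,z)\}P_{e,X}(dz)\big],
\]
where $\Lambda^{-1}\le w\le\Lambda$ and $P_{e,x}w(x,\cdot)=1$. Each such law satisfies $Q_e^0/\Lambda\le Q\le\Lambda Q_e^0$.

\begin{Pro}[Identification]\label{id.prop}
Under Assumptions \ref{msm.ass} and \ref{reg.ass}, $G$ attains a minimum $\underline G(e)$ and a maximum $\overline G(e)$ on $\cQ_e$. The identified set for $(G(0),\dots,G(K-1))$ is $\prod_e[\underline G(e),\overline G(e)]$. For $e\ge1$, the identified set for $\theta(e)$ is therefore
\[
[\,\underline G(e)-\overline G(0),\ \overline G(e)-\underline G(0)\,].
\]
\end{Pro}

\begin{proof}
By Assumption \ref{msm.ass}, the law of $Z(e)$ lies in $\cQ_e$. Conversely, take any feasible $w_0,\dots,w_{K-1}$. Draw $(X,E)$ from its observed law. Given $(X,E)$, draw the $Z(e)$ independently, from $P_{e,X}$ if $E=e$ and from $w_eP_{e,X}$ otherwise. This reproduces $\cP$, satisfies Assumption \ref{msm.ass}, and attains any point of $\prod_e\cQ_e$.

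The feasible $w$ form a convex, weakly compact subset of $L_2$, so $\cQ_e$ is convex and compact under weak convergence. Ties in income have probability zero, so $G$ is continuous on $\cQ_e$. Its image is thus a compact interval.
\end{proof}

Replacing $I$ by $1-I$ changes the sign of $G$, so it suffices to study upper bounds. We fix $e$, drop it from the notation, and write $U=U(\cP)=\max_{\cQ}G$. Put
\[
H_t(Q)=N(Q)-t\mu(Q),\qquad \phi_{Q,t}(z)=\int h(z,z')\,Q(dz')-ty .
\]
Then $U\ge t$ if and only if $\max_\cQ H_t\ge0$. Since $h$ is symmetric, we have for $\Delta=Q'-Q$
\begin{equation}\label{quad.eq}
H_t(Q')-H_t(Q)=\Delta\phi_{Q,t}+N(\Delta)=\tfrac12\Delta(\phi_{Q,t}+\phi_{Q',t}).
\end{equation}

\subsection{Computing the bounds}

A \emph{finite population} is an observed data law with finitely many atoms, rational values and probabilities, $\pi>0$ and $\mu(Q^0)>0$. Its size is the length of its binary encoding. The number of covariate strata is unrestricted. In computational statements, $\Lambda$, $c$ and $L_0$ are rational.

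\begin{Th}[Binary health variable]\label{binary.thm}
Consider finite populations with $\cY=\{0,1\}$ in which no income value occurs with both health values. For rational $t$ and $\xi$ with $|\xi|<1$, an exact maximizer of
\[
N(Q)+\xi\mu(Q)^2-t\mu(Q),\qquad Q\in\cQ,
\]
can be computed in polynomial time. Hence $U$ can be computed to within $\varepsilon$ in time polynomial in the size and in $\log(1/\varepsilon)$.
\end{Th}

The proof is in Section \ref{binary.app}. It splits the variables into two groups at a pivot income. The objective is concave in the first group, and maximizing over that group leaves a convex and supermodular function of the second.

\begin{Rem}
Taking $\xi=t=0$ gives sharp bounds for the index $4N$ of \citet{Err}. Taking $\xi=t$ and bisecting gives sharp bounds for the index $N/\{\mu(1-\mu)\}$ of \citet{Wag}. The latter equals $2\,\mathrm{AUC}-1$, so the theorem also covers the area under an ROC curve under nonignorable selection.
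\end{Rem}

The next result uses the randomized gap exponential time hypothesis \citep[Gap-ETH;][]{Dinur,MR}. It states that there are $\rho,\gamma,D>0$ with the following property. Among 3-CNF formulas with $k$ variables and at most $Dk$ clauses, no randomized algorithm with running time $O(2^{\rho k})$ distinguishes, with probability $2/3$, the satisfiable ones from those in which every assignment violates a fraction $\gamma$ of the clauses.

\begin{Th}[Three or more health values]\label{hard.thm}
For finite populations and any fixed $\Lambda>1$:
\begin{itemize}
\item[i)] If $\cY=\{0,\frac12,1\}$, deciding whether $U\ge0$ is NP-hard.
\item[ii)] For any $\cY$, $U$ can be computed to within $\varepsilon$ in time $2^{O(\Lambda/\varepsilon)}\,\mathrm{poly}(\text{size})$.
\item[iii)] If $\cY=\{0,\frac13,\frac23,1\}$ and Gap-ETH holds, there is $c'>0$ such that no randomized algorithm does so in time $2^{c'/\varepsilon}\,\mathrm{poly}(\text{size})$.
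\end{itemize}
\end{Th}

The proof is in Section \ref{hard.app}.

\subsection{Efficient influence function and estimation}\label{est.sec}

We return to general $\cP$. The support function of $\cQ$ is $\sigma(\phi)=\sigma_\cP(\phi)=\max_{Q\in\cQ}Q\phi$. Let $\tau=\Lambda/(1+\Lambda)$, let $q_x(\phi)$ be the smallest $\tau$-quantile of $\phi(Z)$ under $P_x$, and put
\[
r(v,q)=q+\Lambda(v-q)_+-\Lambda^{-1}(q-v)_+,\qquad \kappa_x(\phi)=P_x\,r(\phi,q_x(\phi)).
\]
For feasible $w$ and any $q$, we have $P_x(w\phi)=q+P_x\{w(\phi-q)\}\le P_xr(\phi,q)$. Equality holds at $q=q_x(\phi)$ for a feasible $w$ equal to $\Lambda$ on $\{\phi>q\}$ and to $\Lambda^{-1}$ on $\{\phi<q\}$. Hence $\kappa_x(\phi)=\max_wP_x(w\phi)=\min_qP_xr(\phi,q)$. With $T=\mathbf 1(E=e)$, it follows that $\sigma(\phi)=\cP\psi_\phi$, where
\[
\psi_\phi(O)=T\phi(Z)+(1-T)\kappa_X(\phi)+T\,\frac{1-\pi(X)}{\pi(X)}\big\{r(\phi(Z),q_X(\phi))-\kappa_X(\phi)\big\}.
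\]
This is the score of \citet{DGK} for the outcome $\phi(Z)$. Let $\cM$ be the set of maximizers of $G$ on $\cQ$, and for $Q\in\cM$ define
\begin{equation}\label{eif.eq}
\varphi_Q=\frac{\psi_{\phi}-\sigma(\phi)}{\mu(Q)},\qquad \phi=\phi_{Q,U}.
\end{equation}

A one-step correction at a fitted worst case can be too small if the fit selects the wrong worst case. We therefore correct the whole support function before optimizing.

Set $L=4\Lambda L_0$. Let $\Phi$ consist of the functions $(1-y)\phi_0(i)+y\phi_1(i)$, where $\phi_0$ and $\phi_1$ are $2L$-Lipschitz and bounded by 2 in absolute value. When $\cY=\{0,1\}$, we also require $\phi_1$ to be nondecreasing and $\phi_0$ to be nonincreasing. Call a nonempty set of laws \emph{admissible} if it is convex and weakly compact, and its members have income density at most $L$. The class $\Phi$ is convex and compact in supremum norm. It contains $\phi_{Q,t}$ whenever $Q$ lies in an admissible set and $|t|\le1$.

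Let $\mathbb M$ be the set of observed data laws with $\pi>0$ for which $Q^0$ has income density at most $2L_0$. Write $\|\cdot\|_\Phi$ for the supremum norm over $\Phi$, and $\EE_n$ for the sample mean. The estimator has three steps.

\begin{enumerate}
\item Cross-fit $\hat\pi(x)\in[c,1]$ and a conditional law $\hat P_x$ on $\cY\times[0,1]$, using a fixed number of folds. Substitute them into $q$, $\kappa$ and $\psi$, and set $\hat\sigma(\phi)=\EE_n\hat\psi_\phi$.
\item Choose an admissible set $\hat\cQ$, with support function $\sigma_{\hat\cQ}$, and a number $\hat\eta$ such that
\begin{equation}\label{proj.eq}
\|\sigma_{\hat\cQ}-\hat\sigma\|_\Phi\ \le\ \hat\eta\ \le\ \inf_{\cP'\in\mathbb M}\|\sigma_{\cP'}-\hat\sigma\|_\Phi+C/n .
\end{equation}
For example, take the set $\cQ$ of a near-minimizer $\cP'$.
\item Let $\hat U$ be the largest $t\in[-1,1]$ with $\max_{\hat\cQ}H_t+\hat\eta\ge0$, computed from below to within $1/n$.
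\end{enumerate}
Here and below, $C$ denotes constants depending only on $\Lambda$, $c$, $L_0$ and the number of folds. Let $\hat Q$ maximize $H_{\hat U}$ on $\hat\cQ$, and define $\hat\varphi$ by using $\hat\psi$, $\hat\sigma$, $\hat Q$ and $\hat U$ in \eqref{eif.eq}.

\begin{Pro}[Implementation]\label{impl.prop}
Let $\cY=\{0,1\}$. Suppose that, at the observed covariates, $\hat\pi(x)$ and the probabilities $\hat P_x(Y=y,I\le j/n)$ are rational and computable in polynomial time. Then steps 2 and 3 can be carried out in time polynomial in $n$.
\end{Pro}

The proof is in Section \ref{impl.app}.

\subsection{Asymptotic properties}

We measure the nuisance errors by $d_x=\sup_{\phi\in\Phi,|q|\le2}|(\hat P_x-P_x)r(\phi,q)|$ and
\[
a_n=\EE\{|\hat\pi(X)-\pi(X)|\,d_X\},\qquad
b_n=\sup_{\phi\in\Phi}\EE\{P_Xr(\phi,\hat q_X(\phi))-\kappa_X(\phi)\}.
\]
These expectations hold the fits fixed, and we take the largest value over folds. The term $a_n$ is a product of two errors, and $b_n$ is an excess quantile loss. Since $\hat q_x$ minimizes $\hat P_xr(\phi,\cdot)$, the excess loss at $x$ is at most $(P_x-\hat P_x)\{r(\phi,\hat q_x)-r(\phi,q_x)\}$. Therefore
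\begin{equation}\label{loss.eq}
0\le P_xr(\phi,\hat q_x)-\kappa_x\le\min\big\{2d_x,\ \Lambda|\hat q_x-q_x|\,\|\hat P_x-P_x\|\big\}.
\end{equation}
The second bound holds for every bounded $\phi$.

\begin{Assump}\label{rate.ass}
\begin{itemize}
\item[]
\item[i)] For each $\phi\in\Phi$, the $\tau$-quantile of $\phi(Z)$ under $P_X$ is almost surely unique.
\item[ii)] $\EE\{|\hat\pi(X)-\pi(X)|+d_X\}=o_\cP(1)$ and $a_n+b_n=o_\cP(n^{-1/2})$.
\end{itemize}
\end{Assump}

\begin{Th}[Inference for the sharp bounds]\label{inference.thm}
Let Assumption \ref{reg.ass} hold.
\begin{itemize}
\item[i)] There is a random variable $\zeta_n\ge0$ with $\EE\zeta_n\le Cn^{-1/2}$ such that
\[
-Ca_n-\zeta_n\ \le\ \hat U-U\ \le\ C(a_n+b_n)+\zeta_n .
\]
\item[ii)] Under Assumption \ref{rate.ass},
\[
\hat U-U=\max_{Q\in\cM}\EE_n\varphi_Q+o_\cP(n^{-1/2}).
\]
If $\cM=\{Q\}$, then $\varphi_Q$ is the efficient influence function of $U$, and $\hat U$ is regular, asymptotically normal and efficient.
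\item[iii)] Let Assumption \ref{rate.ass} hold, and let $\cP\varphi_Q^2>0$ for all $Q\in\cM$. Put $\hat s^2=\EE_n\hat\varphi^2$, and let $z_{1-\alpha}$ be the standard normal quantile, with $0<\alpha\le1/2$. Whether or not the maximizer is unique,
\[
\liminf_{n\to\infty}\Pr\big(U\le\hat U+z_{1-\alpha}\hat s/\sqrt n\big)\ge1-\alpha .
\]
The same holds for a sum of two upper bounds that each satisfy Assumptions \ref{reg.ass} and \ref{rate.ass}, with $\hat U$, $\hat\varphi$ and $\varphi_Q$ replaced by the corresponding sums.
\end{itemize}
\end{Th}

The proof is in Section \ref{inference.app}. Up to sign, each endpoint for $\theta(e)$ is a sum of two upper bounds. Part iii), used at level $\alpha/2$ for each endpoint, thus gives a confidence interval for the whole identified set. Part i) shows that the estimated bounds are asymptotically valid if either nuisance fit is consistent, and sharp if $\hat P_x$ is consistent.

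\begin{Rem}
No nuisance function needs a parametric rate. For example, let $Y$ be binary, let the density of $(Y,I)$ under $P_x$ be bounded away from zero, and let the random variable $P_X(Y=1)$ have a bounded density. The quantile function of $\phi(Z)$ is then uniformly Lipschitz, apart from a possible jump at level $P_x(Y=0)$ or $P_x(Y=1)$. If $\sup_x\|\hat P_x-P_x\|\le\epsilon_n$, it follows that $\EE|\hat q_X-q_X|=O(\epsilon_n)$, and \eqref{loss.eq} gives $b_n=O(\epsilon_n^2)$. Assumption \ref{rate.ass} therefore holds when both fits converge faster than $n^{-1/4}$.
\end{Rem}

Finally, the computational obstacle in Theorem \ref{hard.thm} limits statistical accuracy.

\begin{Cor}[Statistical and computational rates]\label{gap.cor}
Consider the laws that satisfy Assumption \ref{reg.ass} at level $e$ with $c=1/4$ and $L_0=2$, have $\pi\equiv1/2$, and have at most $(\log n)^2$ covariate values. Uniformly over these laws:
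\begin{itemize}
\item[i)] For any $\cY$, $U$ can be estimated with error $O_\cP(n^{-1/2}\log n)$. For binary $Y$ this is possible in polynomial time.
\item[ii)] For $\cY=\{0,\frac13,\frac23,1\}$, a polynomial-time estimator attains $O_\cP(1/\log n)$. Under Gap-ETH, none attains $o_\cP(1/\log n)$.
\end{itemize}
\end{Cor}

The proof is in Section \ref{gap.app}.

\section{Conclusions}\label{conc.sec}

We have given sharp bounds and valid inference for causal effects on a concentration index under bounded unmeasured confounding. For binary outcomes, sharpness, double validity and $\sqrt n$-inference can be had together in polynomial time. For richer outcomes, such as days in hospital, the statistical guarantees persist but computation is hard in the worst case.

Some limits should be noted. The coverage statement is for each fixed $\cP$, and we do not claim that it is uniform near ties between worst cases. The hardness results do not exclude fast algorithms for particular data sets, and they leave open the cost of approximation with exactly three health values. The paper contains no numerical study. Our implementation uses general-purpose polynomial-time algorithms, and faster ones would be needed for register data.

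\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\begin{center}{\Large\bf Supplementary Material}\end{center}

\section{Proof of Theorem \ref{binary.thm}: Binary health variable}\label{binary.app}

Label the incomes $1,\dots,J$, and let $f=N+\xi\mu^2-t\mu$. Here
\[
N(Q)=\sum_{i,j}\sgn(i-j)\,Q(1,i)\,Q(0,j).
\]
Call a move \emph{favourable} if it shifts mass with $Y=1$ to a higher income, or mass with $Y=0$ to a lower income. Such moves preserve $\mu$ and do not decrease $f$.

\paragraph{Step 1: Reduction to a box.}
The contribution $Q_x$ of stratum $x$ ranges over the measures with a given total mass whose atoms have masses in given intervals. For each feasible value $v$ of $Q_x(Y=1)$, construct $Q_x^v$ as follows. Start from the lower limits. Fill the atoms with $Y=1$ from the highest income downwards until their total is $v$. Then place the remaining mass on the atoms with $Y=0$, from the lowest income upwards. Favourable moves turn any $Q_x$ with this value of $v$ into $Q_x^v$.

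As $v$ increases, $Q_x^v$ follows a piecewise linear path with no more pieces than atoms. Each piece transfers mass from an atom $(0,j)$ to an atom $(1,i)$. The mass of every atom is monotone along the path. Starting at the smallest $v$ and carrying out arbitrary fractions of the transfers therefore also gives a feasible measure.

Sum over strata and merge transfers with the same endpoints $\ell=(i_\ell,j_\ell)$. We obtain a \emph{box}
\begin{equation}\label{box.eq}
\cR=\Big\{Q^\circ+\sum_\ell u_\ell\big(\delta_{(1,i_\ell)}-\delta_{(0,j_\ell)}\big):\ 0\le u_\ell\le m_\ell\Big\}\subset\cQ ,
\end{equation}
where $\delta_z$ is a point mass and we discard transfers with $m_\ell=0$. Favourable moves turn any member of $\cQ$ into a member of $\cR$, so it suffices to maximize $f$ on $\cR$.

\paragraph{Step 2: A pivot income.}
Order the pairs $\ell$ coordinatewise. Among the maximizers, choose one with the largest $\sum u_\ell(i_\ell+j_\ell)$. If $\ell\ge\ell'$, $\ell\ne\ell'$ and $u_{\ell'}>0$, then $u_\ell=m_\ell$. Otherwise, shifting a small amount from $u_{\ell'}$ to $u_\ell$ would be favourable and would increase that sum.

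Let $k+1$ be the smallest value of $\max(i_\ell,j_\ell)$ over pairs with $u_\ell>0$, attained at $\ell'$. If there is no such pair, let $k=J$. Then $u_\ell=0$ when $i_\ell,j_\ell\le k$. Also $u_\ell=m_\ell$ when $i_\ell,j_\ell>k$, because then $\ell\ge\ell'$, and $\ell\ne\ell'$ since $i_{\ell'}\ne j_{\ell'}$.

We try each $k\in\{0,\dots,J\}$ and fix these coordinates accordingly. The free coordinates form two groups,
\[
\cA=\{a:i_a>k\ge j_a\},\qquad \cB=\{b:i_b\le k<j_b\}.
\]
Write $S_\cA=\sum_{\cA}u_a$, $S_\cB=\sum_{\cB}u_b$ and $\beta=2(1-\xi)>0$. Given $u_\cB$, let $\tilde Q\in\cR$ be the law with $u_\cA=0$. We have $\sgn(i_\ell-j_{\ell'})=1$ for $\ell,\ell'\in\cA$, and $\sgn(i_\ell-j_{\ell'})=-1$ for $\ell,\ell'\in\cB$. Expanding $f$ gives
\[
f=(\text{affine in }u_\cB)+(1+\xi)S_\cB^2+\sum_{a\in\cA}g_au_a-\frac\beta2S_\cA^2,
\]
where
\[
g_a=\sum_j\sgn(i_a-j)\tilde Q(0,j)-\sum_i\sgn(i-j_a)\tilde Q(1,i)+2\xi\mu(\tilde Q)-t .
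\]
Since $\tilde Q\ge0$, the gain $g_a$ is nondecreasing in both $i_a$ and $j_a$. It is affine in $u_\cB$, with slopes
\begin{equation}\label{slope.eq}
D_{ab}=\frac{\partial g_a}{\partial u_b}=2\xi-\sgn(i_a-j_b)-\sgn(i_b-j_a)\ \in[2\xi-2,\,2\xi+2].
\end{equation}

\paragraph{Step 3: Supermodularity.}
Let $V(u_\cB)=\max_{u_\cA}\{\sum g_au_a-\beta S_\cA^2/2\}$. We show that $V+(1+\xi)S_\cB^2$ is supermodular. For $\gamma>0$, define
\[
V_\gamma(u_\cB)=\max_{0\le u_a\le m_a}\Big[\sum_a\Big\{(g_a+\gamma i_a+\gamma j_a)u_a-\frac{\gamma u_a^2}{2m_a}\Big\}-\frac\beta2S_\cA^2\Big].
\]
By strict concavity, the maximizer is unique and continuous in $u_\cB$, and $\partial V_\gamma/\partial u_b=\sum_aD_{ab}u_a$. Let $\mathcal I=\{a:0<u_a<m_a\}$ at the maximizer. For $a\in\mathcal I$,
\begin{equation}\label{kkt.eq}
g_a+\gamma(i_a+j_a)-\beta S_\cA=\gamma u_a/m_a\in(0,\gamma).
\end{equation}
For two distinct comparable pairs, the left sides of \eqref{kkt.eq} differ by at least $\gamma$. Thus no two members of $\mathcal I$ are comparable, and $\mathcal I$ can be listed with $i_a$ increasing and $j_a$ decreasing. By \eqref{slope.eq}, $D_{ab}$ is nonincreasing along this list \emph{for every} $b$.

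Now vary one coordinate $u_{b'}$. For each pattern of empty, interior and full coordinates in $\cA$, the optimality conditions are linear. The range of $u_{b'}$ therefore splits into finitely many intervals, on each of which the pattern is constant. Consider the interior of one of them.

If $\mathcal I$ is empty, the mixed derivative of $V_\gamma$ is zero. Otherwise put $\nu_a=m_a/\gamma$, $W=\sum_{\mathcal I}\nu_a$ and $\bar D_b=W^{-1}\sum_{\mathcal I}\nu_aD_{ab}$. Differentiating \eqref{kkt.eq} and summing over $\mathcal I$ gives
\[
\frac{\partial u_a}{\partial u_{b'}}=\nu_a\Big(D_{ab'}-\beta\frac{\partial S_\cA}{\partial u_{b'}}\Big),
\qquad
\frac{\partial S_\cA}{\partial u_{b'}}=\frac{W\bar D_{b'}}{1+\beta W}.
\]
Chebyshev's inequality for similarly ordered sequences yields $\sum_{\mathcal I}\nu_aD_{ab}D_{ab'}\ge W\bar D_b\bar D_{b'}$. Hence
\begin{align*}
\frac{\partial^2V_\gamma}{\partial u_{b'}\partial u_b}
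&=\sum_{\mathcal I}\nu_aD_{ab}D_{ab'}-\frac{\beta W^2\bar D_b\bar D_{b'}}{1+\beta W}\\
&\ge\frac{W}{1+\beta W}\,\bar D_b\bar D_{b'}
\ \ge\ -\frac{4(1-\xi^2)}{\beta}=-2(1+\xi),
\end{align*}
where the last inequality uses the range in \eqref{slope.eq}.

The term $(1+\xi)S_\cB^2$ has mixed derivative exactly $2(1+\xi)$. So each partial derivative of $V_\gamma+(1+\xi)S_\cB^2$ is continuous and nondecreasing in every other coordinate, which implies supermodularity. Letting $\gamma\to0$ proves the claim.

\paragraph{Step 4: The algorithm.}
The function $F(u_\cB)=\max_{u_\cA}f$ is supermodular by Step 3. It is also convex, because $V$ is a maximum of affine functions and $1+\xi>0$. Its maximum is thus attained with every $u_b\in\{0,m_b\}$, where $F$ is a supermodular set function.

To evaluate $F$, sort the gains $g_a$ and fill the coordinates in decreasing order of gain, stopping when the current gain no longer exceeds $\beta S_\cA$. This is exact and takes polynomial time. A supermodular set function with such an oracle can be maximized in polynomial time \citep[Chap.~10]{GLS}. We keep the best of the $J+1$ pivots. Bisection on $t\in[-1,1]$ with $\xi=0$ then gives $U$. \qed

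\section{Proof of Theorem \ref{hard.thm}: Three or more health values}\label{hard.app}

\paragraph{Part ii).}
Let $R_Q(i)=Q(I<i)-Q(I>i)$, so that $G(Q)=\int yR_Q(i)\,dQ/\mu(Q)$. Since $Q\le\Lambda Q^0$,
\[
|R_Q(i)-R_Q(i')|\le\Lambda|R_{Q^0}(i)-R_{Q^0}(i')|.
\]
Thus $R_Q$ is a $\Lambda$-Lipschitz function of $R_{Q^0}$. Piecewise linear functions on a grid give an explicit list of $2^{O(\Lambda/\varepsilon)}$ functions $R$ such that every $R_Q$ is uniformly within $\varepsilon$ of one of them.

For each $R$, maximize $\int yR(i)\,dQ/\mu(Q)$ over those $Q\in\cQ$ with $|R_Q-R|\le\varepsilon$ at all atoms. This is a linear-fractional program, so it is solvable in polynomial time. On its feasible set the objective is within $\varepsilon$ of $G(Q)$, and the feasible sets cover $\cQ$. The largest value found is therefore within $\varepsilon$ of $U$.

\paragraph{A construction for parts i) and iii).}
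Take $\pi\equiv1/2$ and $\lambda=(1-\Lambda^{-1})/2$. A stratum with one atom contributes a fixed mass. A stratum with two atoms, each of $Q^0$-mass $p$, is called a \emph{pair}. It contributes the masses $p(1+\lambda s)$ and $p(1-\lambda s)$, with $s\in[-1,1]$ free. All atoms have distinct incomes, and we state masses before normalization.

By \eqref{quad.eq}, $N(Q^0+\Delta)=N(Q^0)+\Delta\phi^0+N(\Delta)$, where $\phi^0=\phi_{Q^0,0}$. For two atoms with the same health $y$ and incomes $i<i'$,
\begin{equation}\label{field.eq}
\phi^0(y,i')-\phi^0(y,i)=2\int_{i<\tilde\imath<i'}(y-\tilde y)\,Q^0(d\tilde y,d\tilde\imath).
\end{equation}

\paragraph{Part i).}
We reduce from the NP-complete partition problem \citep{Karp}: given positive integers $p_a$, decide whether $\sum p_as_a=0$ for some signs $s_a$. The sign of $N$ is invariant under increasing affine maps of $y$, so we use the health values $-1,0,1$. We also center incomes at zero.

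For each $a$, place a block of five consecutive atoms at positive incomes, in this order:
\[
\begin{array}{l|ccccc}
\text{health}&0&-1&1&-1&0\\\hline
\text{mass}&p_a&(1-\lambda^2)p_a/2&p_a&(1+\lambda^2)p_a/2&p_a
\end{array}
\]
Add the mirror image of every block under $(y,i)\mapsto(-y,-i)$. The middle atom of block $a$ and its mirror image form a pair, with variable $s_a$. The two atoms with health 0 form a pair, with variable $s_a'$ in the block and $s_a''$ in its mirror image. All other atoms are fixed.

Mirror symmetry gives $\phi^0(-y,-i)=\phi^0(y,i)$, so the $s_a$ have no linear term. By \eqref{field.eq}, neither do the $s_a'$ and $s_a''$. Every block has mean health zero, so distinct blocks do not interact in $N(Q^0)$. Block $a$ and its mirror image each contribute $-2\lambda^2p_a^2$.

In $N(\Delta)$, a pair with health 0 interacts only with the middle atom that it encloses. Each middle atom at a positive income also interacts with all middle atoms at negative incomes. With suitable orientations of $s_a'$ and $s_a''$, we obtain
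\[
N=-4\lambda^2\sum_ap_a^2+2\lambda^2\sum_ap_a^2s_a(s_a'+s_a'')-2\lambda^2\Big(\sum_ap_as_a\Big)^2 .
\]
This is at most zero. It can equal zero if and only if there are $s_a\in\{-1,1\}$ with $\sum p_as_a=0$.

\paragraph{Part iii).}
Use the health values $0,1,2,3$. Take a loopless multigraph with $m$ edges, degrees $d_v\ge1$ and maximum cut size $\mathrm{MC}$. For each vertex $v$, place the following block of atoms, in order of income:
\[
\begin{array}{l|ccccc}
\text{health}&2&1&3&2&0\\\hline
\text{mass}&1&d_v\text{ atoms of mass }1&d_v&1&2d_v+2
\end{array}
\]
The two atoms with health 2 form a pair, with variable $s_v$. Each edge $uv$ pairs one atom with health 1 in block $u$ with one in block $v$, with variable $s_{uv}$. The other atoms are fixed. The total mass is $M=\sum_v(4d_v+4)\le16m$. After normalization, $\mu(Q)=1$ throughout $\cQ$.

For a vertex pair, the integral in \eqref{field.eq} is $d_v-d_v=0$. Between atoms with health 1 in block $v$ and in the next block, it is $-2d_v-1+(2d_v+2)-1=0$. So all linear terms vanish. Pairs with equal health do not interact, and the pair of vertex $v$ interacts only with the edge atoms that it encloses. Therefore
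\[
G(Q)=G(Q^0)+\frac{2\lambda^2}{M^2}\sum_{uv}s_{uv}(s_v-s_u).
\]
Maximizing over the edge variables turns the sum into $\sum_{uv}|s_v-s_u|$. This is convex, so it is maximized with all $s_v=\pm1$, and
\begin{equation}\label{cut.eq}
U=G(Q^0)+4\lambda^2\,\mathrm{MC}/M^2 .
\end{equation}

The standard reduction from Max-3SAT to Max-Cut has linear size and preserves constant gaps \citep{PY}. Under Gap-ETH there are thus $\rho',\gamma'>0$ such that $\mathrm{MC}$ cannot be found to within $\gamma'm$ in randomized time $O(2^{\rho'm})$. By \eqref{cut.eq}, computing $U$ to within $\varepsilon=\lambda^2\gamma'/(64m)$ would give this accuracy. Hence any $c'<\rho'\lambda^2\gamma'/64$ has the stated property. \qed

\section{Proof of Theorem \ref{inference.thm}: Inference for the sharp bounds}\label{inference.app}

\subsection{Preliminary results}

We use the minimax theorem of \citet{Sion} in the following form. For a function on two convex sets, one of them compact, that is affine and continuous in each argument, the infimum and supremum can be interchanged.

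\begin{Lem}\label{compare.lem}
Let $\cQ_1,\cQ_2$ be admissible, with support functions satisfying $\sigma_1\le\sigma_2+\delta$ on $\Phi$. For every $Q_1\in\cQ_1$ there is $Q_2\in\cQ_2$ such that $(Q_1-Q_2)\phi\le\delta$ for all $\phi\in\Phi$. Consequently $H_t(Q_1)\le H_t(Q_2)+\delta$ for $|t|\le1$.
\end{Lem}

\begin{proof}
We have $\min_{Q_2}\max_\phi(Q_1-Q_2)\phi=\max_\phi\{Q_1\phi-\sigma_2(\phi)\}\le\delta$. Now use \eqref{quad.eq}.
\end{proof}

Let $\cP'\in\mathbb M$, and suppose that $\mu\ge\mu_0:=c/(2\Lambda)$ on its set $\cQ'$. We claim that
\begin{equation}\label{stable.eq}
-C\Big\{\sup_\Phi(\sigma_{\cP'}-\hat\sigma)+\frac1n\Big\}\le\hat U-U(\cP')\le C\Big\{\|\hat\sigma-\sigma_{\cP'}\|_\Phi+\frac1n\Big\}.
\end{equation}
For the left side, put $\delta=\sup_\Phi(\sigma_{\cP'}-\hat\sigma)\ge0$. Then $\sigma_{\cP'}\le\sigma_{\hat\cQ}+\hat\eta+\delta$. By Lemma \ref{compare.lem}, $\max_{\hat\cQ}H_t+\hat\eta\ge\max_{\cQ'}H_t-\delta$, which is nonnegative for $t\le U(\cP')-\delta/\mu_0$.

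For the right side, put $\delta=\|\hat\sigma-\sigma_{\cP'}\|_\Phi$ and suppose that $\hat U>U(\cP')$. The lemma gives
\[
0\le\max_{\hat\cQ}H_{\hat U}+\hat\eta\le-\{\hat U-U(\cP')\}\mu_0+2\hat\eta+\delta,
\]
and $\hat\eta\le\delta+C/n$ by \eqref{proj.eq}. This proves \eqref{stable.eq}.

\begin{Lem}\label{chain.lem}
Suppose that bounded functions $f_\phi$ satisfy $\|f_\phi-f_{\phi'}\|_\infty\le C\|\phi-\phi'\|_\infty$. If $\Phi^\gamma\subset\Phi$ is a finite $\gamma$-net in supremum norm, then
\[
\EE\sup_{\phi\in\Phi}\big|\sqrt n(\EE_n-\cP)f_\phi\big|\le C\sqrt\gamma+\sum_{\phi\in\Phi^\gamma}(\cP f_\phi^2)^{1/2}.
\]
\end{Lem}

\begin{proof}
By Hoeffding's inequality, the process has sub-Gaussian increments in supremum distance. The log covering number of $\Phi$ at radius $v$ is $O(1/v)$. Dudley's inequality therefore bounds the expected oscillation at distance $\gamma$ by $C\int_0^\gamma v^{-1/2}dv$ \citep[Theorem 2.7.1 and Corollary 2.2.8]{VW}. The sum bounds the expected maximum over the net.
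\end{proof}

Quantiles are 1-Lipschitz in $\phi$ in supremum norm. Hence $\psi_\phi$ and $\hat\psi_\phi$ satisfy the condition of Lemma \ref{chain.lem}, whatever method produced the fits. Conditioning on $X$ shows that, for fixed fits and bounded $\phi$,
\begin{align}\label{bias.eq}
\cP\hat\psi_\phi-\sigma(\phi)={}&\EE\big[(1-\pi)\{P_Xr(\phi,\hat q_X)-\kappa_X\}\big]\nonumber\\
&+\EE\big[(\pi/\hat\pi-1)(P_X-\hat P_X)r(\phi,\hat q_X)\big].
\end{align}
For $\phi\in\Phi$, the first term lies in $[0,b_n]$ and the second is at most $Ca_n$ in absolute value.

The laws with income density at most $L$ form a weakly compact set. On this set, $(Q,t)\mapsto\phi_{Q,t}$ is continuous in supremum norm, by pointwise convergence and equicontinuity. In particular, $\cM$ is compact and $Q\mapsto\varphi_Q$ is continuous on it.

\begin{Lem}\label{deriv.lem}
Let Assumptions \ref{reg.ass} and \ref{rate.ass}i) hold. Let $d\cP'=(1+s)\,d\cP$, where $\cP s=0$ and $\delta=\|s\|_\infty$. Then, uniformly in $s$ as $\delta\to0$,
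\begin{align}
\sup_{\phi\in\Phi}|\sigma_{\cP'}(\phi)-\sigma(\phi)-\cP(s\psi_\phi)|&=o(\delta),\label{dsigma.eq}\\
U(\cP')-U&=\max_{Q\in\cM}\cP(s\varphi_Q)+o(\delta).\label{dU.eq}
\end{align}
\end{Lem}

\begin{proof}
Primes denote quantities under $\cP'$. The covariate law, the propensity score and the conditional laws all change by factors $1+O(\delta)$. In particular, $\cP'\in\mathbb M$ for small $\delta$.

The quantile $q_x'(\phi)$ lies between the quantiles of $\phi(Z)$ under $P_x$ at levels $\tau\pm C\delta$. By Assumption \ref{rate.ass}i), dominated convergence and a finite net of $\Phi$, there is $\eta=\eta(\delta)\to0$ such that
\[
\delta+\sup_{\phi\in\Phi}\EE|q_X'(\phi)-q_X(\phi)|\le\eta .
\]
Let $g$ be continuous with $\|g\|_\infty\le\eta$. Adding $g$ to $\phi$ changes quantiles by at most $\eta$, and $\psi_\phi$ by at most $C\eta$. Apply \eqref{bias.eq} and the second bound in \eqref{loss.eq} to $\phi+g$, with $\cP'$ as the true law and the nuisance functions of $\cP$ as the fits. Since $\cP'\psi_{\phi+g}=\sigma(\phi+g)+\cP(s\psi_{\phi+g})$, we get
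\begin{equation}\label{local.eq}
|(\sigma'-\sigma)(\phi+g)-\cP(s\psi_\phi)|\le C\delta\eta,\qquad\phi\in\Phi .
\end{equation}
Taking $g=0$ proves \eqref{dsigma.eq}.

Now let $Q\in\cM$ and $\phi=\phi_{Q,U}$. Because $Q$ maximizes $H_U$ on a convex set, $Q\phi=\sigma(\phi)$. The minimax theorem gives
\[
\max_{Q'\in\cQ'}\inf_g\,(Q'-Q)(\phi+g)=\inf_g\{\sigma'(\phi+g)-Q(\phi+g)\}\ge\inf_g\,(\sigma'-\sigma)(\phi+g).
\]
By \eqref{local.eq}, there is thus $Q'\in\cQ'$ such that $\Delta=Q'-Q$ satisfies
\[
\Delta\phi-\eta\|\Delta\|\ge\cP(s\psi_\phi)-C\delta\eta .
\]
On the other hand, $\Delta\phi\le(\sigma'-\sigma)(\phi)\le\cP(s\psi_\phi)+C\delta\eta$. Hence $\|\Delta\|=O(\delta)$ and $\Delta\phi=\cP(s\psi_\phi)+o(\delta)$. Using \eqref{quad.eq}, $H_U(Q)=0$ and $|N(\Delta)|\le\|\Delta\|^2$, we obtain
\[
G(Q')-U=H_U(Q')/\mu(Q')=\cP(s\varphi_Q)+o(\delta).
\]
This proves the lower bound in \eqref{dU.eq}.

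For the upper bound, start from a maximizer $Q'$ of $G$ on $\cQ'$, put $\phi'=\phi_{Q',U'}$, and exchange the roles of the two sets. The same argument gives $Q\in\cQ$ with $\|Q-Q'\|=O(\delta)$ and
\[
U'=G(Q)+\cP(s\psi_{\phi'})/\mu(Q')+o(\delta).
\]
Since $G(Q)\le U$ and $U'\ge U-O(\delta)$, both $G(Q)$ and $U'$ tend to $U$. Any sequence with $\delta\to0$ therefore has a subsequence along which $Q$ and $Q'$ converge to some $Q^*\in\cM$. Along it, $\phi'\to\phi_{Q^*,U}$ uniformly, so $U'\le U+\cP(s\varphi_{Q^*})+o(\delta)$.
\end{proof}

\subsection{Proof of the theorem}

\paragraph{Part i).}
Apply Lemma \ref{chain.lem} with $\gamma=1$ within each fold, conditionally on its training data. Combine the result with \eqref{bias.eq}, and with \eqref{stable.eq} for $\cP'=\cP$.

\paragraph{Part ii).}
The convex function $P_Xr(\phi,\cdot)$ has a unique minimizer. By \eqref{loss.eq} and Assumption \ref{rate.ass}, $\hat q_X(\phi)$ therefore converges to $q_X(\phi)$ in probability. Also $|\hat\kappa_X-\kappa_X|\le d_X$. Thus $\cP(\hat\psi_\phi-\psi_\phi)^2=o_\cP(1)$ for each $\phi$. Apply Lemma \ref{chain.lem} to $\hat\psi_\phi-\psi_\phi$, letting first $n\to\infty$ and then $\gamma\to0$. With \eqref{bias.eq}, this gives
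\begin{equation}\label{lin.eq}
\sup_\Phi|\hat\sigma(\phi)-\sigma(\phi)-(\EE_n-\cP)\psi_\phi|=o_\cP(n^{-1/2}).
\end{equation}

Next we show that $\hat\sigma$ is, to first order, the support function of an actual law. Fix $\epsilon>0$. For a finite partition $\mathcal G$ of the sample space into cells of positive probability, put
\[
R_n=\sup_\Phi\big|(\EE_n-\cP)\{\psi_\phi-\EE(\psi_\phi\mid\mathcal G)\}\big| .
\]
Choose a small $\gamma$, and then $\mathcal G$ so that the finitely many $\psi_\phi$ with $\phi\in\Phi^\gamma$ are almost surely nearly constant on cells. By Lemma \ref{chain.lem}, we can arrange that $\sqrt n\,\EE R_n\le\epsilon$ for all $n$.

Let $s_n$ equal $\EE_n\mathbf 1_S/\cP(S)-1$ on each cell $S$, and let $d\cP'=(1+s_n)\,d\cP$. Then $\|s_n\|_\infty=O_\cP(n^{-1/2})$ and
\[
\cP(s_n\psi_\phi)=(\EE_n-\cP)\EE(\psi_\phi\mid\mathcal G).
\]
By \eqref{dsigma.eq} and \eqref{lin.eq}, $\|\hat\sigma-\sigma_{\cP'}\|_\Phi\le R_n+o_\cP(n^{-1/2})$. With probability tending to one, \eqref{stable.eq} applies to $\cP'$. Together with \eqref{dU.eq}, it yields
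\[
\Big|\hat U-U-\max_{Q\in\cM}\EE_n\varphi_Q\Big|\le CR_n+o_\cP(n^{-1/2}).
\]
Since $\epsilon$ is arbitrary, the expansion follows.

If $\cM=\{Q\}$, then \eqref{dU.eq} shows that $U$ is pathwise differentiable along all bounded scores, with gradient $\varphi_Q$. These scores are dense among the square integrable functions with mean zero, so $\varphi_Q$ is the efficient influence function. An asymptotically linear estimator with this influence function is regular and efficient \citep[Lemma 25.23]{vdV}.

\paragraph{Part iii).}
We first identify the possible limits of $\hat Q$. We have shown that $\hat\eta$, $\hat U-U$ and $\|\sigma_{\hat\cQ}-\sigma\|_\Phi$ tend to zero in probability. Pass to a subsequence on which they do so almost surely. Every weak limit $Q'$ of $\hat Q$ then satisfies $H_U(Q')\ge0$ and $Q'\phi\le\sigma(\phi)$ on $\Phi$.

Lemma \ref{compare.lem} gives $Q\in\cQ$ with $(Q-Q')\phi\ge0$ on $\Phi$. Since $\pm y\in\Phi$, we have $\mu(Q)=\mu(Q')$. Moreover,
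\[
0\ge H_U(Q)-H_U(Q')=\tfrac12(Q-Q')\phi_{Q,U}+\tfrac12(Q-Q')\phi_{Q',U}.
\]
Both terms on the right are nonnegative, so both vanish and $Q\in\cM$.

Each $h(z,\cdot)$ is a bounded pointwise limit of positive multiples of members of $\Phi$, as is seen by replacing the sign function with steep ramps. Hence $\phi_{Q,U}\ge\phi_{Q',U}$ everywhere. By the symmetry of $h$,
\[
Q(\phi_{Q,U}-\phi_{Q',U})=(Q-Q')\phi_{Q,U}=0 .
\]
The two functions thus agree $Q$-almost everywhere, and hence $Q^0$-almost everywhere. They therefore give the same score $\psi$ almost surely.

By a finite net argument, $\sup_\Phi\EE_n(\hat\psi_\phi-\psi_\phi)^2=o_\cP(1)$, and the sample covariances of the $\psi_\phi$ converge uniformly. It follows that $\hat s\ge s_*-o_\cP(1)$, where $s_*^2=\min_{Q\in\cM}\cP\varphi_Q^2>0$. Let $Q_*$ attain this minimum. By part ii),
\[
\sqrt n(\hat U-U)+z_{1-\alpha}\hat s\ \ge\ \sqrt n\,\EE_n\varphi_{Q_*}+z_{1-\alpha}s_*-o_\cP(1).
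\]
The central limit theorem gives the coverage. For a sum of two bounds, add the two expansions and repeat the argument on the product of the two sets of maximizers. \qed

\section{Proof of Proposition \ref{impl.prop}: Estimation in polynomial time}\label{impl.app}

Divide $[0,1]$ into $n$ equal bins. Let the atom $(y,j)$ represent health $y$ with income uniform on one half of bin $j$: the left half if $y=0$ and the right half if $y=1$. For laws built from these atoms, $N$ is the same as in a finite population without ties between health values.

Consider boxes of the form \eqref{box.eq}, indexed by all pairs $(i,j)$, where $Q^\circ$ is a probability vector, $m_{ij}\ge0$, and
\[
\sum_im_{ij}\le Q^\circ(0,j)\le\frac L{2n},\qquad Q^\circ(1,i)+\sum_jm_{ij}\le\frac L{2n}.
\]
These boxes are admissible. If $\phi$ is constant on bins for each $y$, then
\[
\sigma_\cR(\phi)=Q^\circ\phi+\sum_{i,j}m_{ij}\{\phi(1,i)-\phi(0,j)\}_+ ,
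\]
which is linear in $(Q^\circ,m)$.

Let $\Phi_n$ consist of the step functions with values on the grid $-2+(2L/n)\mathbb N$ within $[-2,2]$, such that $\phi_1$ rises and $\phi_0$ falls by zero or one grid step between adjacent bins. By rounding and interpolation, every member of $\Phi$ is within $C/n$ of a member of $\Phi_n$, and conversely. Support functions and $\hat\sigma$ are Lipschitz in $\phi$. Replacing $\Phi$ by $\Phi_n$ therefore changes the distances in \eqref{proj.eq} by at most $C/n$.

For $\cP'\in\mathbb M$, bin the incomes, apply Step 1 of Section \ref{binary.app} at each $x$, and average the resulting $(Q^\circ,m)$ over $X$. The averaged box satisfies the constraints above, since no atom can have mass above $2\Lambda L_0/n=L/(2n)$. Favourable moves do not decrease $Q\phi$ for $\phi\in\Phi_n$, so its support function equals $\sigma_{\cP'}$ on $\Phi_n$.

Hence \eqref{proj.eq} is achieved by solving the linear program
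\[
\text{minimize }\eta\text{ over }(Q^\circ,m,\eta)\quad\text{subject to }|\sigma_\cR(\phi)-\hat\sigma(\phi)|\le\eta\ \text{ for all }\phi\in\Phi_n,
\]
with the box constraints above, and setting $\hat\cQ=\cR$ and $\hat\eta=\eta+C/n$.

The program has exponentially many constraints, but a violated one can be found quickly. Write $\phi=-2+(2L/n)\sum_k\mathbf 1_{S_k}$, where the $O(n)$ nested level sets have the form
\[
S_k=\{Y=1,\ I\text{ in a bin}>v_k\}\cup\{Y=0,\ I\text{ in a bin}\le v_k'\}.
\]
Quantiles and positive parts of differences are additive over these level sets. Therefore
\[
(\sigma_\cR-\hat\sigma)(\phi)=\frac{2L}n\sum_k(\sigma_\cR-\hat\sigma)(\mathbf 1_{S_k}).
\]
Membership in $\Phi_n$ means that $v_k$ is nondecreasing and $v_k'$ is nonincreasing, with repetitions allowed only at $0$ and $n$. These conditions involve only consecutive levels. Maximizing the sum, or its negative, is thus a longest path problem in an acyclic graph with $O(n^3)$ nodes.

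A rational linear program with a polynomial-time separation procedure is solvable in polynomial time \citep[Chap.~6]{GLS}. This completes step 2 of the estimator. Steps 2--4 of Section \ref{binary.app} apply to the resulting box, and bisection completes step 3. \qed

\section{Proof of Corollary \ref{gap.cor}: Statistical and computational rates}\label{gap.app}

\paragraph{Part i).}
Take $\hat\pi=1/2$, so that $a_n=0$. Let $\hat P_x$ be the empirical law of the $n_x$ training observations with $X=x$ and $E=e$, and any fixed point mass if $n_x=0$. Lemma \ref{chain.lem} also holds for the index $(\phi,q)$, whose entropy has the same order. It gives $\EE(d_x\mid n_x)\le C(n_x+1)^{-1/2}$.

With $p_x=\Pr(X=x)$, we have $\EE(n_x+1)^{-1}\le C/(np_x)$. By \eqref{loss.eq},
\[
\EE b_n\le C\sum_x\sqrt{p_x/n}\le Cn^{-1/2}\log n .
\]
Now apply Theorem \ref{inference.thm}i) and Proposition \ref{impl.prop}.

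\paragraph{Part ii), upper bound.}
Round incomes to a grid of mesh of order $n^{-1/2}$. The rounded image of $\cQ$ is the set $\cQ$ of the rounded law, and the density bound shows that $U$ changes by $O(n^{-1/2})$.

The rounded law of $(X,Z)$ given $E=e$ has $O(n^{1/2}\log^2n)$ atoms. Its empirical version is therefore within $O_\cP(n^{-1/4}\log n)$ of it in total variation. Since $\pi\equiv1/2$,
\[
\sigma(\phi)=\min_{q(\cdot)}\tfrac12\EE\{\phi(Z)+r(\phi(Z),q(X))\mid E=e\}.
\]
The support functions thus differ by the same order, uniformly over $|\phi|\le2$. On a finite support, the proof of Lemma \ref{compare.lem} applies with all such $\phi$ and needs no density bound. So the empirical upper bound has error $O_\cP(n^{-1/4}\log n)$. Theorem \ref{hard.thm}ii) computes it to within $1/\log n$ in polynomial time.

\paragraph{Part ii), lower bound.}
In the population leading to \eqref{cut.eq}, spread each atom uniformly over its own income interval, of length equal to its normalized mass, preserving the order. Health is constant on each interval. Hence $G$ depends only on the masses of the intervals, and $U$ is unchanged. Under $Q^0$, income is now uniform and the rescaled mean health is $1/3$.

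Fix $\rho>0$ and put $n=\lceil2^{\rho m}\rceil$. The law has $O(m)$ strata, so it belongs to the model for large $m$. Suppose that a polynomial-time estimator had uniform error $o_\cP(1/\log n)$. Running it on $n$ simulated observations would give $U$ to within $o_\cP(1/m)$. By \eqref{cut.eq}, this gives $\mathrm{MC}$ to within $o_\cP(m)$ in time $2^{O(\rho m)}$. For small $\rho$, this contradicts Gap-ETH. \qed

\end{document}
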